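# Quantum gravity corrections to the conformally coupled scalar self-mass-squared for an arbitrary expansion history

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one loop quantum gravitational self-mass-squared of a massless, conformally coupled (CC) scalar in any spatially flat universe driven by an inflaton. The mixing of the graviton with the inflaton is included, and no slow roll approximation is made. We use dimensional regularization, find all counterterms, and give the renormalized result, with its finite nonlocal part, in terms of the free propagators. In de Sitter space it reduces to the result of Glavan, Miao, Prokopec and Woodard. Away from de Sitter the scalar acquires a logarithmically running mass, whose coefficient is gauge independent and which we obtain exactly. A separate covariant calculation confirms this coefficient.

## I. Introduction

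Parker showed in 1968 that an expanding universe creates particles, and that conformally invariant fields escape this effect [1]. The escape is incomplete once the geometry is quantized. Gravitons and inflaton fluctuations do feel the expansion, and they pass it on to any field which propagates through them. For a CC scalar this is described by the one-particle-irreducible 2-point function $-iM^2(x;x')$. It corrects the field equation of the conformally rescaled scalar,

$$\partial^2\phi(x)-\int d^4x'\,M^2(x;x')\,\phi(x')=0 . \tag{1}$$

Boran, Kahya and Park first computed $M^2$ at one loop on de Sitter space [2,3], and found a rapidly growing correction to the mode function [4]. Fröb pointed out a problem with the flat space limit [5]. Glavan, Miao, Prokopec and Woodard then repeated the calculation, obtained a simpler result [6], and found no such growth [7]. More recent work treats minimally coupled scalars of zero and nonzero mass [8], the removal of gauge dependence [9], and the graviton self-energy [10]. All of these calculations are on de Sitter space.

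Inflation is not de Sitter, and it ends. Feynman rules for a general scale factor were derived by Iliopoulos, Tomaras, Tsamis and Woodard [11]. The one loop effective action for the background is known at constant deceleration [12], and loop corrections to the inflaton spectrum have been studied in the slow roll approximation [13]. We know of no fully renormalized graviton loop self-mass for a general expansion history. The difficulty is that the graviton mixes with the inflaton, and that the mode functions are not known explicitly.

We avoid explicit mode functions altogether. The free field equations and a Slavnov–Taylor identity remove almost all derivatives from the graviton propagator. The few remaining divergences then follow from the first two terms of its short distance expansion. We take the conformal rescaling from Refs. [2,6] and the gauge from Ref. [11].

Section II gives the Feynman rules. Sections III and IV evaluate the 4-point and 3-point interactions. Section V renormalizes their sum and ends with the main result, Eq. (40). Section VI takes the de Sitter and power law limits and extracts the running mass. Section VII is a discussion, and the Appendix contains the covariant check.

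## II. The Self-Mass-Squared

The Lagrangian for gravity, the inflaton $\Phi$ and the CC scalar $\varphi$ is

$$\frac{\mathcal L}{\sqrt{-g}}=\frac1{\kappa^2}\Big[R-\tfrac12(\partial\Phi)^2-V(\Phi)\Big]-\tfrac12(\partial\varphi)^2-\tfrac12\xi R\varphi^2 , \tag{2}$$

with $\kappa^2=16\pi G$ and $\xi=\frac{D-2}{4(D-1)}$. We write

$$g_{\mu\nu}=a^2\tilde g_{\mu\nu}=a^2(\eta_{\mu\nu}+\kappa h_{\mu\nu}),\qquad \Phi=\bar\Phi(\eta)+\kappa\chi,\qquad \varphi=a^{1-D/2}\phi . \tag{3}$$

Indices are now moved with $\eta_{\mu\nu}$, which has spacelike signature. **A dot denotes $\partial_0=\partial/\partial\eta$, and a prime denotes evaluation at $x'$.** With $\epsilon$ the first slow roll parameter, define

$$\mathcal H=\frac{\dot a}{a}=aH,\quad e=\mathcal H^2-\dot{\mathcal H}=\epsilon\mathcal H^2,\quad p=\dot{\bar\Phi},\quad s_\mu=\partial_\mu\ln a^{D-2},\quad \mathcal D=\partial^2+s\cdot\partial . \tag{4}$$

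In $D=4$ the background equations are

$$p^2=4e,\qquad a^2V=6\mathcal H^2-2e,\qquad a^2V_\Phi=-\dot p-2\mathcal Hp . \tag{5}$$

Every history with $e>0$ arises from some potential. De Sitter space is the case $p=0$.

We keep propagators in $D$ dimensions, but set $D=4$ in numerical coefficients. Section V A shows that this only shifts the finite parts of the counterterms.

### A. Formal expressions for the one loop self-mass-squared

By conformal invariance the kinetic operator of $\phi$ depends only on $\tilde g_{\mu\nu}$. Write it as $\partial^2+\kappa P_1+\kappa^2P_2+\dots$. With $\hat h_{\mu\nu}=h_{\mu\nu}-\frac12\eta_{\mu\nu}h$ and $K_\nu=\partial^\mu\hat h_{\mu\nu}$,

$$P_1\phi=-\hat h^{\mu\nu}\partial_\mu\partial_\nu\phi-K^\nu\partial_\nu\phi-\xi\big(\partial\cdot K-\tfrac12\partial^2h\big)\phi . \tag{6}$$

The scalar propagator is that of flat space,

$$\Delta=\frac{\Gamma(\frac D2-1)}{4\pi^{D/2}\,\sigma^{D/2-1}},\qquad \sigma=\|\vec x-\vec x'\|^2-(|\eta-\eta'|-i0)^2,\qquad \partial^2\Delta=i\delta^D(x-x') . \tag{7}$$

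The kernel $M^2$ is symmetric, so it is determined by its quadratic form on test functions,

$$\Sigma\equiv\frac1{\kappa^2}\iint\phi\,(-iM^2)\,\phi'=i\int\phi\langle P_2\rangle\phi-\iint\Delta\,\big\langle (P_1\phi)(P_1\phi)'\big\rangle . \tag{8}$$

The brackets are free time-ordered expectation values, with derivatives acting outside the ordering. The two terms are the 4-point and 3-point diagrams. In the second we used the symmetry of $P_1$ to leave $\Delta$ undifferentiated.

In dimensional regularization $\delta^D(0)=0$, and $\Delta$ and all its derivatives vanish at coincidence. Contact terms in the brackets can therefore be dropped from both terms of (8).

### B. Propagators

We add the gauge fixing term $-\frac12a^{D-2}F^\nu F_\nu$ of Ref. [11], where

$$F_\nu=K_\nu+s^\lambda h_{\lambda\nu}-\chi\,\partial_\nu\bar\Phi . \tag{9}$$

On de Sitter space this is the gauge of Refs. [2,3,6]. Its variation cancels the terms containing $F_\nu$ in the linearized field equations, and leaves

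$$\begin{aligned}
\mathcal D\hat h_{\mu\nu}&=-2N_{\mu\nu},\qquad N_{\mu\nu}=h_{\lambda(\mu}\partial_{\nu)}s^\lambda-\chi\,\partial_\mu\partial_\nu\bar\Phi,\\
\mathcal D\chi&=h^{\mu\nu}\partial_\mu\partial_\nu\bar\Phi+\big[(\partial\bar\Phi)^2+a^2V_{\Phi\Phi}\big]\chi .
\end{aligned}\tag{10}$$

These are the equations of the quadratic Lagrangian (3.15) of Ref. [11]. Put $h_{00}=c$, $h_{0i}=b_i$ and $h_{ij}=\gamma_{ij}+c\,\delta_{ij}$. The nonzero propagators are

$$\begin{gathered}
\langle\gamma_{ij}\gamma'_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-2\delta_{ij}\delta_{kl})A,\qquad \langle b_ib_j'\rangle=-\delta_{ij}B,\\
\langle cc'\rangle=C,\qquad\langle c\chi'\rangle=X,\qquad\langle\chi\chi'\rangle=Y .
\end{gathered}\tag{11}$$

After multiplication by $(aa')^{D/2-1}$, the functions $A$ and $B$ and the $2\times2$ propagator of $(c,\chi)$ obey $(\partial^2+U)(\,\cdot\,)=i\delta^D$. The potentials are

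$$U_A=2\mathcal H^2-e,\qquad U_B=e,\qquad \begin{pmatrix}U_C&U_X\\U_X&U_Y\end{pmatrix}=\begin{pmatrix}e&-\dot p\\-\dot p&\ 2\mathcal H^2+3e-a^2V_{\Phi\Phi}\end{pmatrix}. \tag{12}$$

Differentiating (5) gives $p\dot p=2\dot e$ and $p^2U_Y=2\ddot e-\dot p^2+4e^2$.

A gauge transformation acts as

$$\delta_\omega h_{\mu\nu}=2\partial_{(\mu}\omega_{\nu)}+\frac{2\,\omega\cdot s}{D-2}\eta_{\mu\nu},\qquad\delta_\omega\chi=\omega\cdot\partial\bar\Phi,\qquad\delta_\omega F_\nu=\mathcal D\omega_\nu+\omega^\lambda\partial_\lambda s_\nu . \tag{13}$$

The ghost propagator is therefore $\mathcal G_{ij}=\delta_{ij}A$, $\mathcal G_{00}=-B$. For any $O$ linear in the fields, the Slavnov–Taylor identity is

$$\langle F_\nu(x)\,O(x')\rangle=-\delta_\omega O(x'),\qquad\omega_\mu(x')=\mathcal G_{\nu\mu}(x;x') . \tag{14}$$

In particular $\langle F_\mu F'_\nu\rangle$ is a contact term. The components of (14) which do not hold identically are equivalent to

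$$(\partial_0'+2\mathcal H')B=-\partial_0A,\qquad\langle F_0c'\rangle=2(\partial'_0+\mathcal H')B,\qquad\langle F_0\chi'\rangle=-p'B . \tag{15}$$

Here the part of $F_0$ in the $(c,\chi)$ sector is $-2(\partial_0+\mathcal H)c-p\chi$.

States obeying (15) exist for every history. Let $u(\eta,k)$ be a normalized mode function for $A$. Then $u_B=\dot u/k$ is a normalized mode function for $B$, and the first relation follows. The pair

$$(c,\chi)=k^{-1}\big(\dot u_B+\mathcal Hu_B,\ -\tfrac12pu_B\big)$$

solves the mixed system and has $F_0=2ku_B$. Its Wronskian with any other solution is $1/2k$ times the Wronskian of $u_B$ with the $F_0$ of that solution. The pair is therefore normalized, and a normalized solution with $F_0=0$ completes the basis. The other two relations follow.

We allow any such state which is Hadamard and infrared finite. Since (15) holds mode by mode, long wavelengths can be treated as in Ref. [14].

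## III. Computation of the 4-point interactions

In local expressions $A,\dots,Y$ stand for coincidence limits. These depend only on $\eta$. A single spatial derivative of a propagator vanishes at coincidence, and a single time derivative of $A$, $B$ or $C$ gives half the derivative of its coincidence limit.

The second order part of $\sqrt{-\tilde g}\,\tilde g^{\mu\nu}$ is $\hat h^{\mu\rho}h_\rho{}^\nu-\frac14\eta^{\mu\nu}\hat h\cdot h$. Equation (11) gives

$$\langle\hat h^{0\rho}h_\rho{}^0\rangle=-3B-2C,\qquad\langle\hat h^{i\rho}h_\rho{}^j\rangle=(4A+B)\delta^{ij},\qquad T\equiv\langle\hat h\cdot h\rangle=12A+6B+2C . \tag{16}$$

Hence the first term of (8) is

$$\Sigma_4=-i\int\Big\{\big(A-\tfrac12B-\tfrac12C\big)\big[3\dot\phi^2+(\nabla\phi)^2\big]+\tfrac16\mathcal R\,\phi^2\Big\}, \tag{17}$$

where $\mathcal R$ is the expectation value of the second order part of $\sqrt{-\tilde g}\tilde R$. That part is

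$$\begin{gathered}
\partial_\rho W^\rho+\tfrac12\partial_\mu\hat h^{\rho\sigma}\partial_\sigma\hat h^\mu{}_\rho-\tfrac14\partial_\lambda\hat h\cdot\partial^\lambda h,\\
W^\rho=-\partial_\mu(\hat h^{\rho\beta}h_\beta{}^\mu)+\tfrac12\partial^\rho(\hat h\cdot h)+\tfrac12h^{\rho\mu}\partial_\mu h .
\end{gathered}\tag{18}$$

The middle term differs from $\frac12K^2$ by the divergence of a vector whose time component has only single spatial derivatives. We may therefore replace it by $\frac12K^2$.

For $\langle K^2\rangle$ we write $K_i=F_i+2\mathcal Hb_i$ and $K_0=F_0+2\mathcal Hc+p\chi$. By (14),

$$\langle F^2\rangle=0,\qquad\langle F_ib_j\rangle=-\tfrac12\dot A\,\delta_{ij},\qquad\langle F_0c\rangle=\dot B+2\mathcal HB,\qquad\langle F_0\chi\rangle=-pB .$$

For the last term of (18), Eq. (10) gives $\langle\partial\hat h\cdot\partial h\rangle=\frac12\mathcal DT+2\langle h\cdot N\rangle$. The three contributions are thus

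$$\begin{aligned}
\partial_\rho\langle W^\rho\rangle&=-6\ddot A+\tfrac32\ddot C,\\
\tfrac12\langle K^2\rangle&=-3\mathcal H\dot A-2\mathcal H\dot B+(p^2-10\mathcal H^2)B-2\mathcal H^2C-2\mathcal HpX-\tfrac12p^2Y,\\
-\tfrac14\langle\partial\hat h\cdot\partial h\rangle&=\tfrac18(\ddot T+2\mathcal H\dot T)+\dot{\mathcal H}(3B+C)+\tfrac12\dot pX .
\end{aligned}\tag{19}$$

Their sum is

$$\begin{aligned}
\mathcal R={}&-\tfrac92\ddot A+\tfrac34\ddot B+\tfrac74\ddot C+\tfrac12\mathcal H(\dot C-\dot B)-(7\mathcal H^2-e)B\\
&-(\mathcal H^2+e)C+(\tfrac12\dot p-2\mathcal Hp)X-\tfrac12p^2Y .
\end{aligned}\tag{20}$$

## IV. Computation of the 3-point interactions

Since contact terms drop out, we may use (10) in the vertex. Its trace is $\mathcal Dh=2N^\mu{}_\mu$, with $N^\mu{}_\mu=2\dot{\mathcal H}c+\dot p\chi$. Eliminating $K_\nu$ with (9) then gives

$$\partial\cdot K-\tfrac12\partial^2h\ \to\ (\partial-s)\cdot F+4ec-p\dot\chi+2(\mathcal Hp-\dot p)\chi . \tag{21}$$

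Define $\psi=\partial^2\phi$ and $\theta=\dot\phi-\mathcal H\phi$. The vertex splits as $P_1\to Q+J$, where

$$\begin{aligned}
Q\phi&=-\gamma_{ij}\partial_i\partial_j\phi+\tfrac12\gamma_{ii}\psi+2b_i\partial_i\theta+\alpha_1c+\alpha_2\chi+\alpha_3\dot\chi,\\
J\phi&=-F^\nu\partial_\nu\phi-\tfrac16\phi\,(\partial-s)\cdot F ,
\end{aligned}\tag{22}$$

and

$$\alpha_1=-2\ddot\phi+2\mathcal H\dot\phi-\tfrac23e\phi,\qquad\alpha_2=p\dot\phi+\tfrac13(\dot p-\mathcal Hp)\phi,\qquad\alpha_3=\tfrac16p\phi . \tag{23}$$

No derivative acts on the graviton in $Q$. Because $\langle JJ'\rangle$ is a contact term, the correlator in (8) can be replaced by $\langle QQ'\rangle+2\langle JP_1'\rangle$.

### A. The part without the gauge function

We contract with (11) and use spatial translation invariance. The two $\gamma_{ij}$ terms give $A(2\nabla^2\phi\,\psi'+2\psi\nabla'^2\phi'-3\psi\psi')$, which under the symmetric integral equals $A(\psi+4\ddot\phi)\psi'$. Thus

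$$\begin{aligned}
\Sigma_Q=-\iint\Delta\Big\{&A\,(\psi+4\ddot\phi)\psi'-4B\,\nabla\theta\cdot\nabla'\theta'+\alpha_1\alpha_1'\,C\\
&+2\alpha_1(\alpha_2'+\alpha_3'\partial_0')X+(\alpha_2+\alpha_3\partial_0)(\alpha_2'+\alpha_3'\partial_0')Y\Big\}.
\end{aligned}\tag{24}$$

### B. The part with the gauge function

By (14), correlating a field at $x'$ with $J\phi$ gives minus its gauge transformation with parameter $\Omega_\mu=-[\partial^\nu\phi+\frac16\phi(\partial^\nu-s^\nu)]\mathcal G_{\nu\mu}$. Explicitly,

$$\Omega^i=-A\,\partial_i\phi-\tfrac16\phi\,\partial_iA,\qquad\Omega^0=\big(\dot\phi-\tfrac13\mathcal H\phi\big)B+\tfrac16\phi\,\partial_0B . \tag{25}$$

The transformation (13) is a diffeomorphism of $\tilde g_{\mu\nu}$ combined with a Weyl rescaling. The kinetic operator is covariant under both. Therefore

$$P_1[\delta_\Omega h]=-(\Lambda^T\partial'^2+\partial'^2\Lambda),\qquad\Lambda=\Omega^\mu\big(\partial'_\mu-\tfrac12s'_\mu\big), \tag{26}$$

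where $T$ denotes the transpose in $x'$. The contribution to $\Sigma$ is $-2\iint\Delta\,(\Lambda^T\partial'^2+\partial'^2\Lambda)\phi'$.

**Local contribution.** In the second term we move $\partial'^2$ onto $\Delta$ and obtain a delta function. The result is

$$\begin{aligned}
&-2i\int\Big\{-A(\nabla\phi)^2+\big[B\dot\phi+\tfrac1{12}(\dot B-4\mathcal HB)\phi\big]\theta\Big\}\\
&\quad=i\int\Big\{2A(\nabla\phi)^2-2B\dot\phi^2+\big[\tfrac1{12}\ddot B-\tfrac76\mathcal H\dot B-(2\mathcal H^2-\tfrac43e)B\big]\phi^2\Big\}.
\end{aligned}\tag{27}$$

**Nonlocal contribution.** In the first term, $-\Lambda^T=\Lambda+[(\partial'+s')\cdot\Omega]$. The first relation of (15) implies $(\partial'+s')^\mu\mathcal G_{\nu\mu}=-\partial_\nu A$. Also $\partial^2A=-s\cdot\partial A$ up to a contact term. These give

$$\Sigma_J=2\iint\Delta\Big\{\Omega^i\partial_i'+\Omega^0(\partial_0'-\mathcal H')+\nabla\phi\cdot\nabla A-\big(\dot\phi-\tfrac23\mathcal H\phi\big)\partial_0A\Big\}\psi' . \tag{28}$$

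### C. Sum of the primitive diagrams

Adding (17) and (27), we have $\Sigma=\Sigma_{\rm loc}+\Sigma_Q+\Sigma_J$, with

$$\Sigma_{\rm loc}=i\int\Big\{\big(-3A-\tfrac12B+\tfrac32C\big)\dot\phi^2+\big(A+\tfrac12B+\tfrac12C\big)(\nabla\phi)^2+z\,\phi^2\Big\}, \tag{29}$$

$$\begin{aligned}
z={}&\tfrac34\ddot A-\tfrac1{24}\ddot B-\tfrac7{24}\ddot C-\tfrac1{12}\mathcal H(13\dot B+\dot C)+\tfrac16(7e-5\mathcal H^2)B\\
&+\tfrac16(\mathcal H^2+e)C+\tfrac1{12}(4\mathcal Hp-\dot p)X+\tfrac1{12}p^2Y .
\end{aligned}\tag{30}$$

## V. Renormalization

### A. Allowed counterterms

We will see that every divergence is a simple pole with a local residue. The residue is $a^{2-D}$ times a bilinear in $\phi$. It carries four powers of mass, supplied by derivatives and by polynomials in $\mathcal H$, $p$, $a^2V_\Phi$, $a^2V_{\Phi\Phi}$ and their time derivatives.

After integration by parts, homogeneity and isotropy leave $\dot\phi^2$, $(\nabla\phi)^2$, $\phi^2$, and four-derivative terms with constant coefficients. The last are fixed by the flat limit, where Lorentz invariance allows only $\psi^2$. The counterterm action is therefore

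$$\Delta S=\frac{\kappa^2}2\int\frac{d^Dx}{a^2}\sum_{i=1}^4(\lambda_i-\varpi d_i)\,O_i,\qquad O_i=\psi^2,\ \dot\phi^2,\ (\nabla\phi)^2,\ \phi^2 . \tag{31}$$

Here $\varpi=\mu^{D-4}/[8\pi^2(D-4)]$. The $d_i$ are found below, and the finite parts $\lambda_i$ are arbitrary polynomials of the same type. The factor $a^{-2}$ is what $\sqrt{-g}\,\varphi^2$ with four physical derivatives gives in any dimension.

By setting $D=4$ in coefficients we have dropped terms of the form $O(D-4)$ times a pole. The same counting applies to them. Their four-derivative part is again $\psi^2$, because our expression is also Lorentz invariant in the flat limit (set $H=0$ in Sec. VI A). They merely shift the $\lambda_i$.

### B. Localization of divergences

Let $L$ solve $\partial^2L=-\Delta$, so that $L=-\ln\sigma/16\pi^2$ in $D=4$, and let $\bar U=\frac12(U+U')$. For $f=A,B,C,Y$ the Hadamard expansion is

$$(aa')^{D/2-1}f=\Delta+\hat f,\qquad\hat f=\bar U_fL+\dots \tag{32}$$

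The omitted terms are at most logarithmically singular after two derivatives. The expansion of $X$ is the same, without $\Delta$.

A product whose singularity is weaker than $|x-x'|^{-4}$ needs no subtraction. The only divergent products in (24) and (28) are therefore $\Delta^2$ and

$$\begin{gathered}
\Delta\,\partial_\mu\Delta=\tfrac12\partial_\mu\Delta^2,\qquad\Delta\,\partial_0\partial_0'\Delta=\big(\tfrac13\partial_0\partial_0'-\tfrac1{12}\partial^2\big)\Delta^2,\\
\Delta\,\partial_0\partial_0'L=-\tfrac14\Delta^2+\frac{\partial_0\partial_0'\Delta}{32\pi^2}.
\end{gathered}\tag{33}$$

Each identity follows by differentiating powers of $\sigma$. The standard localization formula [3,6] is, up to a finite multiple of the delta function,

$$\Delta^2=\varpi\,i\delta^D(x-x')-\frac{\partial^2}{64\pi^4}\Big[\frac{\ln(\mu^2\sigma)}\sigma\Big]+O(D-4). \tag{34}$$

One insertion of $U$ adds $i\int\Delta U\Delta$ to a rescaled propagator. Hence the pole of each coincidence limit, including that of $X$, is $-\varpi\,a^{2-D}U_f$.

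### C. Regularization

Write each pole as $i\varpi\int a^{2-D}r$. The terms of (24) containing $A$, $B$ and $C$ give at once

$$r_A=-(\psi+4\ddot\phi)\psi,\qquad r_B=4(\nabla\theta)^2,\qquad r_C=-\alpha_1^2 . \tag{35}$$

The term with $X$ is finite. For $Y$, move the factor $1/a$ through the derivative, so that the vertex is $v_0+v_1\partial_0$ with $v_0=(\alpha_2-\mathcal H\alpha_3)/a$ and $v_1=\alpha_3/a$. By (33) the residue is $-(v_0-\frac12\dot v_1)^2-\frac1{12}(\nabla v_1)^2+\frac14U_Yv_1^2$. This gives

$$r_Y=-\tfrac1{144}\big[11p\dot\phi+(3\dot p-5\mathcal Hp)\phi\big]^2-\tfrac1{108}e(\nabla\phi)^2+\tfrac1{144}p^2U_Y\phi^2 . \tag{36}$$

In (28), integration by parts shows that the $\Delta^2$ part of $j(x)\,\Delta\,\partial_\mu f$ equals that of $-\frac12(\partial_\mu j+\mathcal H\delta^0_\mu j)\,\Delta f$. The quantities $\Omega^i$ and $\Omega^0$ then become $-\frac{11}{12}\partial_i\phi$ and $\frac1{12}(11\dot\phi-5\mathcal H\phi)$. The last two terms become $-\frac12\psi+\frac16\mathcal H\dot\phi-\frac13U_A\phi$. Moving the remaining derivatives off $\psi'$ gives

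$$r_J=\psi\Big[\tfrac56\psi+3\mathcal H\dot\phi-\big(\tfrac43\mathcal H^2+\tfrac16e\big)\phi\Big]. \tag{37}$$

The local residue follows from (29) by replacing each $f$ with $-U_f/a^2$.

It remains to integrate by parts with weight $a^{-2}$. Let $\mathfrak d=\partial_0-2\mathcal H$. For any $j(\eta)$,

$$\begin{gathered}
j\phi\dot\phi\to-\tfrac12(\mathfrak dj)\phi^2,\qquad j\phi\ddot\phi\to-j\dot\phi^2+\tfrac12(\mathfrak d^2j)\phi^2,\\
j\dot\phi\ddot\phi\to-\tfrac12(\mathfrak dj)\dot\phi^2,\qquad j\dot\phi\nabla^2\phi\to\tfrac12(\mathfrak dj)(\nabla\phi)^2,\\
\ddot\phi\nabla^2\phi\to(\nabla\dot\phi)^2-(\mathcal H^2+e)(\nabla\phi)^2 .
\end{gathered}$$

We also need

$$\begin{gathered}
\mathfrak d\mathcal H=-\mathcal H^2-e,\qquad\mathfrak d\mathcal H^2=-2\mathcal He,\\
\mathfrak d(\mathcal He)=\mathcal H\dot e-\mathcal H^2e-e^2,\qquad\mathfrak d^2e=\ddot e-4\mathcal H\dot e+2\mathcal H^2e+2e^2 .
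\end{gathered}$$

Table I lists the results.

**Table I.** Residues of the poles. The last three columns are 36 times the coefficients.

| Source | Four derivatives | $\dot\phi^2$ | $(\nabla\phi)^2$ | $\phi^2$ |
|---|---|---|---|---|
| $r_A$ | $-\psi^2+4\ddot\phi^2-4(\nabla\dot\phi)^2$ | $0$ | $144\mathcal H^2+144e$ | $0$ |
| $r_B$ | $4(\nabla\dot\phi)^2$ | $0$ | $-144e$ | $0$ |
| $r_C$ | $-4\ddot\phi^2$ | $240e$ | $0$ | $-48\ddot e+144\mathcal H\dot e-48\mathcal H^2e-64e^2$ |
| $r_Y$ | $0$ | $-121e$ | $-\frac13e$ | $17\ddot e-73\mathcal H\dot e+30\mathcal H^2e+56e^2-\frac52\dot p^2$ |
| $r_J$ | $\frac56\psi^2$ | $-102\mathcal H^2-60e$ | $-6\mathcal H^2-48e$ | $3\ddot e-60\mathcal H\dot e+54\mathcal H^2e+54e^2$ |
| local | $0$ | $216\mathcal H^2-144e$ | $-72\mathcal H^2$ | $33\ddot e+18\mathcal H\dot e-90\mathcal H^2e-90e^2$ |

The four-derivative terms which break Lorentz invariance cancel, as they must. The totals are

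$$\begin{gathered}
d_1=-\tfrac16,\qquad d_2=\tfrac{19}6\mathcal H^2-\tfrac{85}{36}e,\qquad d_3=\tfrac{11}6\mathcal H^2-\tfrac{145}{108}e,\\
d_4=\tfrac5{36}\ddot e+\tfrac{29}{36}\mathcal H\dot e-\tfrac32\mathcal H^2e-\tfrac{11}9e^2-\tfrac5{72}\dot p^2 .
\end{gathered}\tag{38}$$

### D. Renormalization

The primitive poles carry $a^{2-D}$ and the counterterms carry $a^{-2}$. Since $\varpi(a^{4-D}-1)\to-\ln a/8\pi^2$, the subtraction replaces $\Delta^2$ by

$$\mathcal S=-\frac{\partial^2}{64\pi^4}\Big[\frac{\ln(\mu^2\sigma)}\sigma\Big]-\frac{\ln a}{8\pi^2}\,i\delta^4(x-x') . \tag{39}$$

Terms in which a derivative acts on $\ln a$ only shift the $\lambda_i$. The renormalized self-mass-squared is

$$\boxed{\ -iM^2_{\rm ren}(x;x')=\frac{\kappa^2}2\,\frac{\delta^2}{\delta\phi(x)\,\delta\phi(x')}\Big\{\Sigma_{\rm loc}+\Sigma_Q+\Sigma_J+i\!\int\!\frac{d^4y}{a^2}\sum_i\lambda_iO_i\Big\}\ } \tag{40}$$

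where the three $\Sigma$'s are (29), (24) and (28) in four dimensions. For $f=A,B,C,Y$ their singular products are defined by

$$\begin{aligned}
\Delta\,(aa'f)&=\mathcal S+\Delta\hat f,\\
\Delta\,\partial_\mu(aa'f)&=\tfrac12\partial_\mu\mathcal S+\Delta\,\partial_\mu\hat f,\\
\Delta\,\partial_0\partial_0'(aa'Y)&=\big(\tfrac13\partial_0\partial_0'-\tfrac1{12}\partial^2-\tfrac14\bar U_Y\big)\mathcal S+\frac{\bar U_Y\,\partial_0\partial_0'\Delta}{32\pi^2}+\Delta\big(\partial_0\partial_0'\hat Y-\bar U_Y\partial_0\partial_0'L\big).
\end{aligned}\tag{41}$$

The coincidence limits in (29) and (30) are defined by

$$f_{\rm ren}=\frac1{a^2}\lim_{x'\to x}\Big[\hat f+\frac{U_f}{16\pi^2}\ln(\mu^2aa'\sigma)\Big], \tag{42}$$

with $\hat X=aa'X$. Every term is now a well defined distribution, for any expansion history.

## VI. Special backgrounds and the running mass

### A. De Sitter space

Here $p=e=0$ and $\chi$ decouples. With $w=1/a=-H\eta$, the propagators are

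$$B=C=ww'\Delta,\qquad A=ww'\Delta+2H^2L+\text{constant}.$$

Write $(f|g)=\iint f\,\mathcal S\,g'$ and $\Psi=w\psi$. We work modulo shifts of the $\lambda_i$, so derivatives can be moved between the two arguments.

First take the $ww'\Delta$ parts. With $n=w\phi$ we have

$$w\theta=\dot n,\qquad w\ddot\phi=\ddot n+2H\dot\phi,\qquad w\alpha_1=-2(\ddot n+H\dot\phi),\qquad\nabla^2n=\Psi+w\ddot\phi .$$

Equation (24) and the steps leading to (37) then give

$$\begin{aligned}
\Sigma_Q&\to-(\Psi|\Psi)-8H(\dot\phi|\Psi)-4H^2(\dot\phi|\dot\phi),\\
\Sigma_J&\to\tfrac56(\Psi|\Psi)+3H(\dot\phi|\Psi)-\tfrac43H(\mathcal H\phi|\Psi).
\end{aligned}\tag{43}$$

Moving $w$ between the arguments costs a term proportional to $(\eta-\eta')\Delta^2=\partial_0\Delta/8\pi^2$. This is local when it multiplies $\psi$. Using also $\partial^2w=w\partial^2+2H\partial_0$, we find

$$(\mathcal H\phi|\Psi)=H(\phi|\psi),\qquad(\dot\phi|\Psi)=H(\phi|\nabla^2\phi)-\tfrac12H(\phi|\psi).$$

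Next take the term $2H^2L$ in $A$. Products $\Delta\,\partial L=\partial\Delta/16\pi^2$ multiply $\psi'$ and are local. The rest gives $2H^2(\phi|3\psi-2\nabla^2\phi)$, because $\partial^2(\Delta L)$ is the first term of (39). The $\ln a$ part of this expression is supplied by $\Sigma_{\rm loc}$, where $A_{\rm ren}=H^2\ln a/4\pi^2+\text{constant}$.

The sum is

$$-iM^2_{\rm ren}=-\frac{\kappa^2}6\,\partial^2\partial'^2\Big[\frac{\mathcal S}{aa'}\Big]+\kappa^2H^2\Big(\frac{19}6\partial^2-5\nabla^2\Big)\mathcal S+\text{finite counterterms}. \tag{44}$$

This is the result of Ref. [6], quoted as Eq. (9) of Ref. [7]. Both the nonlocal terms and the $\ln a$ terms agree. Our derivation thus confirms that result independently.

### B. Power law expansion

For constant $\epsilon\neq1$, put $r=\epsilon/(1-\epsilon)$ and $p=2\sqrt\epsilon\,\mathcal H$. The Bunch–Davies propagators are built from

$$\Pi_\nu=\frac{(1-\epsilon)^2HH'}{16\pi^2}\,\Gamma(\tfrac32+\nu)\,\Gamma(\tfrac32-\nu)\;{}_2F_1\Big(\tfrac32+\nu,\tfrac32-\nu;2;1-\frac\sigma{4\eta\eta'}\Big), \tag{45}$$

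supplemented by the infrared terms of Ref. [14] for a cutoff $k_0$. The matrix in (12) has constant eigenvectors, and diagonalizing it gives [11]

$$\begin{gathered}
A=\Pi_{r+3/2},\qquad B=\Pi_{r+1/2},\\
C=\frac{\epsilon A+\Pi_{r-1/2}}{1+\epsilon},\qquad X=\frac{\sqrt\epsilon\,(\Pi_{r-1/2}-A)}{1+\epsilon},\qquad Y=\frac{A+\epsilon\,\Pi_{r-1/2}}{1+\epsilon}.
\end{gathered}\tag{46}$$

With these, (40) is fully explicit and exact in $\epsilon$.

### C. The gauge independent logarithm

At fixed $\lambda_i$, Eqs. (39) and (42) give

$$\mu\,\partial_\mu\Sigma=-\frac i{8\pi^2}\int a^{-2}\sum_id_iO_i .$$

Most of this is a change of variables. The term $\psi^2$ is removed by a shift of $\phi$ proportional to $\psi$. A shift $\delta\phi=\tau(\eta)\dot\phi+\rho(\eta)\phi$ changes $\int\phi\,\partial^2\phi$ by

$$\int\Big\{\dot\tau\big[\dot\phi^2+(\nabla\phi)^2\big]+2\rho\big[\dot\phi^2-(\nabla\phi)^2\big]-\ddot\rho\,\phi^2\Big\}. \tag{47}$$

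This removes $O_2$ and $O_3$. What remains is $a^{-2}I\phi^2$, where

$$I=d_4+\tfrac14\mathfrak d^2(d_2-d_3)=-\tfrac5{216}\big(5\ddot e-50\mathcal H\dot e+58\mathcal H^2e+46e^2+3\dot p^2\big). \tag{48}$$

We now show that $I$ is gauge independent. One loop divergences in two local gauges differ by local terms proportional to the classical field equations [15]. At order $\phi^2$ there are two kinds. One is $\psi$ times a differential operator acting on $\phi$. The other is the stress tensor of $\phi$ contracted with a homogeneous, isotropic tensor. Such a tensor is a time reparametrization plus a Weyl rescaling, so this term has the form (47). The same is true of the effect of the graviton tadpole.

Both kinds are total derivatives when $\partial^2\phi=0$. Suppose a term $j(\eta)\phi^2$ had this property. Evaluating it on the pair of waves $e^{-ik\eta\pm i\vec k\cdot\vec x}$ would give $j=\dot y-2iky$, with $y(\eta,k)$ a polynomial in $k$. Comparing highest powers of $k$ forces $y=0$, and hence $j=0$. So no change of gauge alters $I$.

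The remaining term acts in (1) as a mass $m^2$ for $\varphi$, with $\mu\,\partial_\mu m^2=\kappa^2I/8\pi^2a^4$. Define $\epsilon_2=d\ln\epsilon/d\ln a$ and $\epsilon_3=d\ln|\epsilon_2|/d\ln a$. Using $e=\epsilon a^2H^2$ and $\dot p^2=\dot e^2/e$, we obtain

$$\boxed{\ \mu\frac{\partial m^2}{\partial\mu}=-\frac{5GH^4}{108\pi}\,\epsilon\,\big(62\epsilon-13\epsilon_2+42\epsilon^2-47\epsilon\epsilon_2+8\epsilon_2^2+5\epsilon_2\epsilon_3\big)\ } \tag{49}$$

This is exact in the slow roll parameters. It vanishes on de Sitter space and starts at second order in slow roll. For constant $\epsilon$ it equals $-\frac5{54\pi}GH^4\epsilon^2(31+21\epsilon)$, which is nonzero for every $\epsilon>0$.

As an application, consider the spectrum $\mathcal P(k)$ of $\varphi$ in power law inflation, $0<\epsilon<1$. Let $H_k$ be the Hubble parameter at $k|\eta|=1$, so that $H=H_k|k\eta|^r$. The background is self-similar. At fixed $k\eta$ and $k_0/k$, the scale $\mu$ can therefore enter only through $\ln(H_k/\mu)$.

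The functions $\rho$ and $\tau$ scale as $H^2$ and $\eta H^2$, and vanish as $\eta\to0$. At late times the coefficient of the logarithm thus comes from the mass alone. First order perturbation theory, with the usual damping at early times, gives

$$\frac{\delta\mathcal P}{\mathcal P}=\frac1k\int_{-\infty}^0d\eta\;a^2m^2\sin2k\eta .$$

Since $\int_0^\infty x^{2r-2}\sin2x\,dx=-2^{1-2r}\Gamma(2r-1)\cos\pi r$, the logarithmic part is

$$\frac{\delta\mathcal P}{\mathcal P}\Big|_{\log}=\frac{5GH_k^2}{54\pi}\,(31+21\epsilon)\,r^2\,2^{1-2r}\,\Gamma(2r-1)\cos(\pi r)\,\ln\frac{H_k}\mu . \tag{50}$$

For small $\epsilon$ this is $-\frac{155}{54\pi}\,\epsilon\,GH_k^2\ln(H_k/\mu)$. The time integral has enhanced the effect by $1/\epsilon$. The finite parts $\lambda_i$ contribute only multiples of $GH_k^2$ without a logarithm, so they cannot cancel it.

## VII. Discussion

We have obtained the renormalized one loop self-mass-squared of the CC scalar for an arbitrary expansion history. It is given by (40)–(42), with counterterms (31) and (38). It applies to slow roll, to departures from slow roll, and to the inflaton oscillations which follow.

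There are two independent checks. The de Sitter limit (44) reproduces Ref. [6], which tests the nonlocal structure. The Appendix reproduces all five coefficients of (48) in a different gauge and conformal frame, which tests the terms that vanish on de Sitter space. Covariant divergences of scalar-tensor theories have long been known [16], and $I$ is accessible by those methods. They do not give the finite, nonlocal and state dependent parts of (40).

The derivation extends to several minimally coupled inflatons with any field space metric. In a parallel transported orthonormal frame, $p$, $\chi$ and $X$ become vectors, while $Y$ and $U_Y$ become matrices. The field space curvature enters only $U_Y$, and drops out of $p\cdot U_Y\cdot p$. Equations (40) and (48) then hold with products read as contractions. Only the last step to (49) changes, because $|\dot p|^2$ exceeds $\dot e^2/e$ when the trajectory turns.

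For causal evolution one uses $M^2_{++}+M^2_{+-}$ in (1), as in Refs. [3,7]. The first is (40). The second follows from (24), (28) and (41) by using Wightman functions, dropping delta functions and reversing the overall sign.

We have not solved that nonlocal equation for a general history. Equation (50) gives the coefficient of one logarithm, and not the remaining terms of order $GH_k^2$. Those depend on the $\lambda_i$, the state and the gauge. Removing the gauge dependence would require source and observer corrections of the kind studied in Ref. [9].

## Appendix: Covariant check of the running mass

Set $\kappa=1$ and pass to the Einstein frame, $g^E_{\mu\nu}=(1-\varphi^2/12)g_{\mu\nu}$. Put $\varphi=\sqrt{12}\tanh(\zeta/\sqrt{12})$. The two scalars $\Phi^a=(\Phi,\zeta)$ then have target metric $d\zeta^2+\cosh^2(\zeta/\sqrt{12})\,d\Phi^2$, with curvature $\mathsf K=-\frac1{12}$. Their potential is $\mathcal V=V\cosh^4(\zeta/\sqrt{12})$.

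Define $S_{\mu\nu}=\partial_\mu\Phi^a\partial_\nu\Phi_a$, $S_1={\rm tr}\,S$ and $S_2={\rm tr}\,S^2$. On shell, $R_{\mu\nu}=\frac12(S_{\mu\nu}+\mathcal Vg_{\mu\nu})$. With gauge function $\nabla^\mu\hat h_{\mu\nu}-\chi_a\partial_\nu\Phi^a$, the fluctuation operators have the form $\Box+E$, where

$$\begin{aligned}
(E\,\cdot)_{\mu\nu}&=2R_{\mu\rho\nu\sigma}h^{\rho\sigma}-S_{\rho(\mu}h^\rho{}_{\nu)}-\chi_a\big(2\nabla_\mu\partial_\nu\Phi^a-g_{\mu\nu}\mathcal V^a\big),\\
(E\,\cdot)^a&=-h^{\mu\nu}\nabla_\mu\partial_\nu\Phi^a-\big[(1+\mathsf K)\,\partial\Phi^a\!\cdot\!\partial\Phi_b-\mathsf KS_1\delta^a_b+\mathcal V^a{}_b\big]\chi^b .
\end{aligned}\tag{A1}$$

For the ghost, $E_{\mu\nu}=\frac12(\mathcal Vg_{\mu\nu}-S_{\mu\nu})$. The divergent Lagrangian is $-\frac12\varpi\sqrt{-g^E}\,b_4$, where [17]

$$b_4={\rm tr}\Big[\tfrac12\big(E+\tfrac16R\big)^2+\tfrac1{12}\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}+\tfrac1{180}\big(R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2\big)\Big].$$

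Here $\mathcal F_{\mu\nu}$ is the bundle curvature, and ghosts have weight $-2$. Modulo total derivatives and the field equations,

$$\begin{gathered}
R_{\mu\nu\rho\sigma}^2=S_2-\tfrac14S_1^2,\qquad\partial\Phi^a\!\cdot\!\partial\Phi^b\,\mathcal V_{ab}=-\mathcal V_a\mathcal V^a,\\
|\nabla\partial\Phi|^2=\mathcal V_a\mathcal V^a-R^{\mu\nu}S_{\mu\nu}+\mathsf K(S_1^2-S_2).
\end{gathered}$$

The traces are then

$$\begin{aligned}
{\rm tr}\,1&=4,\qquad{\rm tr}\,E=(\mathsf K-3)S_1-6\mathcal V-\mathcal V^a{}_a,\\
{\rm tr}\,\mathcal F^2&=-4R_{\mu\nu\rho\sigma}^2-2\mathsf K^2(S_1^2-S_2),\\
{\rm tr}\,E^2&=(4-2\mathsf K+\mathsf K^2)S_2+(2\mathsf K-\tfrac12)S_1^2-2\mathcal V^2-2\mathsf K\mathcal V_a\mathcal V^a+\mathcal V_{ab}\mathcal V^{ab}-2\mathsf KS_1\mathcal V^a{}_a .
\end{aligned}\tag{A2}$$

With $n_1=-\frac{2159}{4320}$, $n_2=\frac{1913}{1080}$ and $n_3=-\frac{257}{180}$, this gives

$$b_4=n_1S_1^2+n_2S_2+n_3\mathcal VS_1-\tfrac{14}5\mathcal V^2+\tfrac1{12}\mathcal V_a\mathcal V^a+\tfrac12\mathcal V_{ab}\mathcal V^{ab}-\tfrac13\mathcal V\,\mathcal V^a{}_a . \tag{A3}$$

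Now return to the original frame. Terms independent of $\varphi$ produce only tadpoles, which do not affect $I$. Including the volume element, the order $\varphi^2$ parts of the last four invariants in (A3) are $\varphi^2$ times

$$\tfrac16V^2,\qquad\tfrac1{12}V_\Phi^2+\tfrac19V^2,\qquad\tfrac2{27}V^2+\tfrac1{18}VV_{\Phi\Phi}+\tfrac18V_\Phi^2,\qquad\tfrac16V^2+\tfrac1{12}VV_{\Phi\Phi}.$$

The full order $\varphi^2$ part of $\sqrt{-g^E}\,b_4$ is $\sqrt{-g}$ times

$$\begin{aligned}
&2n_2(\partial\Phi\cdot\partial\varphi)^2+\big[2n_1(\partial\Phi)^2+n_3V\big](\partial\varphi)^2\\
&\quad+\Big[\tfrac{n_1+n_2}6(\partial\Phi)^4+\tfrac{n_3}6V(\partial\Phi)^2+\tfrac{n_3}3V^2+\tfrac5{72}V_\Phi^2\Big]\varphi^2 .
\end{aligned}\tag{A4}$$

On our background $a^2(\partial\Phi)^2=-4e$ and $\dot\varphi=\theta/a$, while $V$ and $V_\Phi$ are given by (5). The change of variables (47) makes the following replacements under $\int a^{-2}$:

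$$\begin{aligned}
e\,\theta^2&\to\big(\tfrac14\ddot e+\tfrac12\mathcal H^2e-\tfrac12e^2\big)\phi^2,\\
e\big[(\nabla\phi)^2-\theta^2\big]&\to\big(-\tfrac12\ddot e+\mathcal H\dot e-\mathcal H^2e\big)\phi^2,\\
\mathcal H^2\big[(\nabla\phi)^2-\theta^2\big]&\to\big(\mathcal H\dot e+2\mathcal H^2e-e^2-2\mathcal H^4\big)\phi^2 .
\end{aligned}$$

The $\mathcal H^4$ terms cancel, and the coefficient of $a^{-2}\phi^2$ is

$$\begin{aligned}
&(4n_1+2n_2+n_3)\,\ddot e+\big(4n_3-8n_1+\tfrac59\big)\mathcal H\dot e+\big(8n_1+4n_2+2n_3+\tfrac{10}9\big)\mathcal H^2e\\
&\qquad+\tfrac13(8n_1-4n_2-10n_3)\,e^2+\tfrac5{72}\dot p^2\\
&=\tfrac{25}{216}\ddot e-\tfrac{125}{108}\mathcal H\dot e+\tfrac{145}{108}\mathcal H^2e+\tfrac{115}{108}e^2+\tfrac5{72}\dot p^2 .
\end{aligned}\tag{A5}$$

This is $-I$. The divergent Lagrangian is therefore $\frac12\varpi\,a^{-2}I\phi^2$, in agreement with (48).
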